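\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Cpo}{\mathbf{Cpo}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\code}[1]{\lceil #1\rceil}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Str}{\mathsf{Str}}

\begin{document}

\title{\bf Deriving the identities of iteration categories from three
equations in cartesian closed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
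The identities of the least fixed point operation in cartesian categories,
which define iteration categories, have no finite basis. We show that this
obstruction disappears when the axioms may mention function spaces. Three
explicit identities, valid for complete partial orders, force a cartesian
closed category to be an iteration category. We also prove a more general
result. Every recursively enumerable set of identities that uses finitely many
types and finitely many bound variables can be derived from one identity having
the same continuous models. No new operations are needed. As applications, we
obtain finite equational proof systems for regular expressions and, with an
auxiliary type of streams, for the equivalence of recursive program schemes.
\end{abstract}

\section{Introduction}

A recursive definition is an equation whose unknown occurs on both sides, and
to give it a meaning is to choose one of its solutions. Grammars, loops,
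procedures, processes and data types all receive their semantics in this way.
The solutions are chosen by quite different methods, yet the resulting fixed
point operations tend to obey the same equational laws. These laws define
\emph{iteration theories} \cite{BEW,Es80} or, in many-sorted form,
\emph{iteration categories}; see \cite{BEbook,SP}. They are exactly the
identities satisfied by least fixed points in the cartesian category $\Cpo$ of
complete partial orders and continuous functions.

A long line of results says that such laws cannot be reduced to finitely many.
Redko \cite{Redko} and Conway \cite{Conway} proved this for regular
expressions, Sewell \cite{Sewell} for finite state processes, and Bloom and
\'Esik \cite{BEnf} for iteration algebras. It remains true for iteration
categories, although there a single axiom has variables ranging over all
objects. Indeed, by \cite{Esgroup}, the Conway identities and the identities of
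a class of finite groups are complete just when every finite simple group
divides a member of the class, whereas a finite basis would follow from the
identities of finitely many groups. The known finite systems either use
implications, such as Park induction \cite{Espark}, or add order theoretic
operations, such as joins and residuals, by which an implication can be turned
into an equation \cite{Pratt,Santocanale,Esres}. These operations are not
available in $\Cpo$.

What $\Cpo$ does have is function spaces. Fixed point operations on cartesian
closed categories were studied in \cite{BEccc}, and none of the negative
results extends to that setting. (Sewell works in a typed $\lambda$-calculus,
but his theorem concerns axioms with variables of order at most one and with
recursion at the type of processes.) This leaves open the following question.
\emph{Do finitely many identities of the cartesian closed category $\Cpo$ imply
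all identities of iteration categories?} It cannot be answered by axiomatizing
the whole higher-order theory, since Xiao and Sun \cite{XS} have recently shown
that equality of the B\"ohm trees of typed $\lambda$-terms with recursion is
$\Pi^0_1$-complete.

In Theorem~\ref{thm-three}, we answer the question affirmatively: it suffices
to add one identity to the Conway identities. The idea comes from \'Esik's
paper \cite{Esauto}. There an identity is instantiated at a product object
whose extra component stores the value at a neighbouring state of an automaton.
(A related argument occurs in \cite{SP}.) As a result, the identity of an
automaton passes from letters to words and from a state to its successors, so
that automata with two letters suffice. We let a higher-order recursion list
the identities of such automata, one after the other. Then we instantiate the
type of lists at a product object acting as a shift register, and read off any
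entry.

The method gives much more. In Theorem~\ref{thm-one}, we show that every
recursively enumerable set of identities of bounded width can be replaced by
one identity. The main step is Proposition~\ref{prop-re}. A simply typed term
cannot run an algorithm to select the identities to be listed. So we list all
candidates, each in a form that is trivially true unless it comes with a
certificate of membership. It follows that a set of valid identities of bounded
width is derivable from finitely many valid identities iff it is contained in a
recursively enumerable set of valid identities
(Corollary~\ref{cor-criterion}).

Theorem~\ref{thm-one} is in the tradition of the theorems of Craig and Vaught
\cite{CV}, Higman \cite{Higman}, and Bergstra and Tucker \cite{BT}, which reach
finite presentations by adding predicates, generators or operations. Like
\cite{BT}, we use Diophantine representations, but we leave the signature
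unchanged. Packing a sequence of terms into one term is familiar from the
untyped $\lambda$-calculus \cite{Barendregt}, where all computable functions
and a self-interpreter are definable. Neither is the case with simple types.

\section{Fixed point operations in cartesian closed categories}

We use the simply typed $\lambda$-calculus as the language of cartesian closed
categories, cf.\ \cite{LS}. We write $[n]=\{1,\ldots,n\}$ and
$\N=\{0,1,\ldots\}$.

\emph{Types} are built from type variables $A,B,C,\ldots$ and basic types by
forming products $\sigma_1\times\cdots\times\sigma_n$, $n\geq 0$, and function
types $\sigma\to\tau$. A \emph{signature} consists of finitely many basic types
and finitely many constants, whose types contain no type variables. The
signature may be empty. \emph{Terms} are built from typed variables, the
constants of the signature and the constants
$Y_\sigma:(\sigma\to\sigma)\to\sigma$ by application, abstraction, tupling
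$\la t_1,\ldots,t_n\ra$ and projections $\pi_i t$. We put
\[
\mu x.t=Y(\lambda x.t),\qquad \Omega=\mu x.x,\qquad
f(t_1,\ldots,t_n)=f\la t_1,\ldots,t_n\ra ,
\]
and use $f\circ g$, $f^n$ and $\lambda\la x_1,\ldots,x_n\ra.t$ with their usual
meanings.

An \emph{identity} $s=t$ consists of two terms of the same type, which may have
free variables. Its \emph{instances} are obtained by substituting types for
type variables and terms for free variables. An identity is \emph{derivable}
from a set $E$ of identities if it belongs to the least congruence on terms
containing $\beta\eta$-conversion, for both functions and tuples, and all
instances of the members of $E$. Instances of derivable identities are
derivable.

Terms can be interpreted in any cartesian closed category equipped with a
global element $Y_A$ of $(A\to A)\to A$ for each object $A$, once the signature
has been interpreted. An identity \emph{holds} if its two sides denote the same
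morphism under every assignment of objects to the type variables. Derivability
is sound for this notion. A \emph{continuous model} is an interpretation of the
signature in $\Cpo$, with $Y$ the least fixed point operation. (Our complete
partial orders have a least element $\bot$.) An identity over the empty
signature is \emph{valid} if it holds in $\Cpo$.

The constants $Y$ determine a \emph{dagger operation}, which takes
$f:A\times C\to A$ to $f^\dagger=\lambda z.\mu x.f(x,z):C\to A$. It always
satisfies the \emph{parameter identity}, that is, it is natural in $C$. The
other two \emph{Conway identities} are the \emph{composition identity} and the
\emph{double dagger identity},
\begin{align}
Y(f\circ g)&=f(Y(g\circ f)), && f:B\to A,\ g:A\to B, \label{eq-comp}\\
\mu x.\mu y.f(x,y)&=\mu x.f(x,x), && f:A^2\to A. \label{eq-dd}
\end{align}
Here and below we need not display parameters, since the terms substituted for
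$f$ and $g$ may have free variables. Taking $g=\lambda x.x$ in
(\ref{eq-comp}) gives the \emph{fixed point identity}
\begin{equation}\label{eq-fix}
Yf=f(Yf).
\end{equation}

The \emph{solution} of a system $x_1=t_1,\ldots,x_n=t_n$ is the term
$Y(\lambda\la x_1,\ldots,x_n\ra.\la t_1,\ldots,t_n\ra)$. The Conway identities
imply the Beki\'c identity \cite{BEbook}, which we use in the form of
\emph{elimination}: the first $n-1$ components of the solution do not change if
we delete the last equation and substitute $\mu x_n.t_n$ for $x_n$ in the
others.

Let $\bQ$ be a finite deterministic automaton with state set $[n]$ and letters
$a_1,\ldots,a_m$, and write $ia$ for the state reached from $i$ on the letter
$a$. For a variable $f:A^m\to A$, consider the system
\[
x_i=f(x_{ia_1},\ldots,x_{ia_m}),\qquad i\in[n].
\]
The identity $\Gamma(\bQ,i)$ equates the $i$th component of its solution with
$\mu x.f(x,\ldots,x)$.

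Call a type \emph{ground} if it is built from type variables by products. A
term is \emph{first-order} if it is built from variables of ground type by
tupling, projections, $\mu$-abstraction at ground types, and application of
variables $f:\sigma\to\tau$ with $\sigma,\tau$ ground. Identities between
first-order terms, such as $\Gamma(\bQ,i)$, are just the identities of the
language of cartesian categories with a dagger operation, written in functional
notation.

\begin{deff}[cf.\ \cite{BEbook,Esauto}]
A cartesian category with a dagger operation is a \emph{Conway category} if the
three Conway identities hold in it. It is an \emph{iteration category} if, in
addition, all identities $\Gamma(\bQ,i)$ hold, with parameters.
\end{deff}

A first-order identity is valid iff it holds in every iteration category
\cite{Es80,BEbook,SP}.

An example may help to show what function spaces add. Let $f:A\to A$ and
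$c:A\times B\to B$, and consider the identity
\[
\bigl(\mu h.\lambda k.\,c(Yk,\,h(f\circ k))\bigr)f=\mu y.\,c(Yf,y),
\]
where $h:(A\to A)\to B$. If we think of $c$ as a list constructor, then the
left-hand side unfolds to the list $Yf,Y(f^2),Y(f^3),\ldots$ and the right-hand
side to the list $Yf,Yf,Yf,\ldots$. So the identity is valid. There is no
operation that takes a list apart. However, $B$ and $c$ are variables, and we
may choose $B=A^3$ and $c(x,y)=\la x,\pi_1y,\pi_2y\ra$. After three unfoldings,
the identity then reads
\[
\la Yf,Y(f^2),Y(f^3)\ra=\la Yf,Yf,Yf\ra .
\]
Using longer products, we obtain every \emph{power identity} $Y(f^n)=Yf$.

\section{Main results}

The \emph{monoid} of an automaton consists of the maps on its states induced by
words. A group \emph{divides} a finite monoid if it is a quotient of a
subsemigroup which is a group. We start from the following theorem.

\begin{thm}[\'Esik {\cite[Corollary 5.3]{Esauto}}]\label{thm-old}
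Let $\mathcal{Q}$ be a class of pairs $(\bQ,i)$, where $\bQ$ is a finite
automaton all of whose states are accessible from $i$. Suppose that every
finite simple group divides the monoid of one of these automata. Then a Conway
category satisfying $\Gamma(\bQ,i)$ for all $(\bQ,i)\in\mathcal{Q}$ is an
iteration category.
\end{thm}

For variables $f:A^2\to A$ and $k:A\to A$, we introduce the abbreviations
\[
d=\lambda x.f(x,x),\qquad g=\lambda y.\mu x.f(x,y),\qquad
\Lambda(k)=\mu x.\,d(f(x,kx)).
\]
Our additional axiom has the two free variables $f:A^2\to A$ and
$c:A\times B\to B$. It is
\begin{equation}\label{eq-new}
\bigl(\mu h.\lambda k.\,c(\Lambda(k),\,h(g\circ k))\bigr)g=\mu y.\,c(Yd,y).
\end{equation}

\begin{thm}\label{thm-three}
The identity $(\ref{eq-new})$ is valid, and every cartesian closed category
satisfying $(\ref{eq-comp})$, $(\ref{eq-dd})$ and $(\ref{eq-new})$ is an
iteration category. A first-order identity is valid iff it is derivable from
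these three identities.
\end{thm}

To state the general result, we need two definitions. In the first, terms are
taken literally and not up to renaming of bound variables. The same variable
may be bound many times in a term.

\begin{deff}
A set $R$ of identities has \emph{bounded width} if there are a finite set $W$
of types and a finite set $V$ of variables such that all subterms of the
identities in $R$ have their types in $W$, and all variables bound in them
belong to $V$.
\end{deff}

There is no restriction on the size of the terms, on the nesting of fixed
points, or on the number of free variables.

\begin{deff}
A set $E$ of identities \emph{presents} a set $R$ of identities over the same
signature if
\begin{itemize}
\item[(a)] every member of $R$ is derivable from $E$ and (\ref{eq-fix}), and
\item[(b)] every continuous model of $R$ is a model of $E$.
\end{itemize}
\end{deff}

In this case $E$ and $R$ have the same continuous models. The relation
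`presents' is transitive.

\begin{thm}\label{thm-one}
Over any signature, every recursively enumerable set of identities of bounded
width is presented by a single identity.
\end{thm}

The proof uses the theorem of Davis, Putnam, Robinson and Matiyasevich.

\begin{thm}[see \cite{Mat}]\label{thm-dprm}
For every recursively enumerable $K\subseteq\N$ there is a polynomial
$P(n,y_1,\ldots,y_l)$ with integer coefficients such that $n\in K$ iff
$P(n,y)=0$ for some $y\in\N^l$.
\end{thm}

\section{Proof of the main results}

We begin with the shift register. For $c:\sigma\times B\to B$, write
\[
c[t_1,\ldots,t_n;t]=c(t_1,c(t_2,\ldots,c(t_n,t)\ldots)).
\]

\begin{lem}\label{lem-shift}
Let $s_i,t_i$, $i\in[n]$, be terms of type $\sigma$, let $B$ be a type variable
occurring neither in $\sigma$ nor in these terms, and let
$c:\sigma\times B\to B$ be a variable. Let $s,t$ be any terms of type $B$. Then
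each identity $s_m=t_m$, $m\in[n]$, is derivable from
\[
c[s_1,\ldots,s_n;s]=c[t_1,\ldots,t_n;t].
\]
\end{lem}

\begin{proof}
Substitute $\sigma^m$ for $B$, and
$\lambda\la x,y\ra.\la x,\pi_1y,\ldots,\pi_{m-1}y\ra$ for $c$. This does not
change the $s_i$ and $t_i$. Now $\pi_1c(x,y)=x$, and $\pi_{i+1}c(x,y)=\pi_iy$
for $1\leq i<m$. Hence the $m$th components of the two sides are $s_m$ and
$t_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
For $n\geq3$, let $\bQ_n$ be the automaton on $[n]$ whose first letter induces
the transposition $(1\,2)$ and whose second letter induces the cycle
$(1\,2\cdots n)$. All states are accessible from $1$, and the monoid of $\bQ_n$
is the symmetric group of degree $n$. So Theorem~\ref{thm-old} applies to the
pairs $(\bQ_n,1)$.

We recall from \cite{Escat,Esauto} how $\Gamma(\bQ_n,1)$ simplifies. The system
of $\bQ_n$ is
\[
x_1=f(x_2,x_2),\qquad x_2=f(x_1,x_3),\qquad
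x_i=f(x_i,x_{i+1})\quad(3\leq i\leq n),
\]
where $x_{n+1}$ stands for $x_1$. Eliminating $x_n,\ldots,x_3$ in turn replaces
them by $gx_1,\ldots,g^{n-2}x_1$. By (\ref{eq-fix}), the variable $x_2$ is then
replaced by $f(x_1,g^{n-2}x_1)$. Thus the first component of the solution is
$\Lambda(g^{n-2})$. In a Conway category, the identities $\Gamma(\bQ_n,1)$ are
therefore equivalent to the identities
\begin{equation}\label{eq-family}
\Lambda(g^m)=Yd,\qquad m\geq1.
\end{equation}
In particular, these are valid.

To see that (\ref{eq-new}) is valid, fix $A,B,f,c$ in $\Cpo$ and consider the
approximations
\[
h_0=\bot,\quad h_{r+1}k=c(\Lambda(k),h_r(g\circ k)),\qquad
y_0=\bot,\quad y_{r+1}=c(Yd,y_r).
\]
By (\ref{eq-family}) and induction on $r$, we have $h_r(g^m)=y_r$ for all
$m\geq1$. The two sides of (\ref{eq-new}) are $\sup_rh_r(g)$ and $\sup_ry_r$,
so they are equal.

Next let $H=\mu h.\lambda k.c(\Lambda(k),h(g\circ k))$ and $Z=\mu y.c(Yd,y)$.
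Applying (\ref{eq-fix}) $m$ times to each side of (\ref{eq-new}), we derive
\[
c[\Lambda(g),\ldots,\Lambda(g^m);H(g^{m+1})]=c[Yd,\ldots,Yd;Z].
\]
Lemma~\ref{lem-shift} now gives (\ref{eq-family}). So a cartesian closed
category satisfying (\ref{eq-comp}), (\ref{eq-dd}) and (\ref{eq-new}) is a
Conway category in which all $\Gamma(\bQ_n,1)$ hold. By
Theorem~\ref{thm-old}, it is an iteration category.

Finally, consider the category whose objects are the types and whose morphisms
from $\sigma$ to $\tau$ are the terms of type $\sigma\to\tau$, possibly open,
modulo derivability from the three identities. It is cartesian closed and
satisfies them, so it is an iteration category. Hence it satisfies every valid
first-order identity. Interpreting each type variable and function variable by
itself, we see that such an identity is derivable. The converse holds since the
three identities are valid.
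\end{proof}

We now turn to Theorem~\ref{thm-one}. Suppose that we are given types $D,\tau$
and terms
\[
b_i:D^{r_i}\to D\quad(i\in[m],\ r_i\geq0),\qquad \ell,\rho:D\to\tau .
\]
We call these data a \emph{generating system}. Let $\cT$ be the set of finite
trees over the ranked alphabet in which $b_i$ is a letter of rank $r_i$. Each
such tree is also read as a term of type $D$. For $\cS\subseteq\cT$, let
\[
R(\cS)=\{\ell t=\rho t:t\in\cS\}.
\]
First we extend the above argument from lists to trees.

\begin{lem}\label{lem-all}
For every generating system, $R(\cT)$ is presented by a single identity.
\end{lem}

\begin{proof}
Take a new type variable $C$ and variables $a:C^m\to C$ and $j:\tau\to C$.
Define $G:(D\to C)\to C$ by
\[
G=\mu h.\lambda k.\,a(M_1(h,k),\ldots,M_m(h,k)),
\]
where
\[
M_i(h,k)=h(\lambda x_1.\,h(\lambda x_2.\cdots
h(\lambda x_{r_i}.\,k(b_i(x_1,\ldots,x_{r_i})))\cdots)).
\]
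When $r_i=0$, this is $k(b_i\la\ra)$. Informally, $Gk$ asks $a$ for the letters
of a tree in prefix order and then passes the tree to $k$. We show that
$R(\cT)$ is presented by
\begin{equation}\label{eq-G}
G(j\circ\ell)=G(j\circ\rho).
\end{equation}

(a) Let $t\in\cT$ have prefix notation $b_{i_1}\cdots b_{i_n}$. Take the
instance of (\ref{eq-G}) given by
\[
C=\tau^{n+1},\qquad jx=\la x,\ldots,x\ra,\qquad
a(y_1,\ldots,y_m)=\la\pi_2y_{i_1},\ldots,\pi_{n+1}y_{i_n},\Omega\ra .
\]
For this instance, (\ref{eq-fix}) yields
\begin{equation}\label{eq-step}
\pi_p(Gk)=\pi_{p+1}M_{i_p}(G,k),\qquad p\in[n].
\end{equation}
We claim that if $b_{i_p}\cdots b_{i_{q-1}}$ is the prefix notation of a tree
$w$, then $\pi_p(Gk)=\pi_q(kw)$ is derivable for every term $k$. We use
induction on $w=b_{i_p}(w_1,\ldots,w_r)$. Choose $p+1=p_0<\cdots<p_r=q$ so that
$w_e$ occupies the positions from $p_{e-1}$ to $p_e-1$. By (\ref{eq-step}),
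$\pi_p(Gk)=\pi_{p_0}M_{i_p}(G,k)$. Apply the induction hypothesis to
$w_1,\ldots,w_r$ in turn. The $e$th application removes the outermost $G$,
substitutes $w_e$ for $x_e$, and changes the projection from $\pi_{p_{e-1}}$ to
$\pi_{p_e}$. We arrive at $\pi_q(kw)$, as claimed.

In particular, $\pi_1(G(j\circ\ell))=\pi_{n+1}(j(\ell t))=\ell t$, and likewise
for $\rho$. So $\ell t=\rho t$ is derivable.

(b) Fix a continuous model of $R(\cT)$ and values for all type variables and
variables. Let $X$ be the set of values of the trees in $\cT$. It is closed
under the $b_i$, and $j\circ\ell$ and $j\circ\rho$ agree on it. Call a
continuous function $h:(D\to C)\to C$ \emph{local} if $hk=hk'$ whenever $k$ and
$k'$ agree on $X$. The function $\bot$ is local, and so is the supremum of a
chain of local functions.

Suppose that $h$ is local and that $k,k'$ agree on $X$. Then $k\circ b_i$ and
$k'\circ b_i$ agree on $X^{r_i}$. Using the locality of $h$ once for each of
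$x_{r_i},\ldots,x_1$, we get $M_i(h,k)=M_i(h,k')$. Thus the functional whose
least fixed point is $G$ preserves locality. It follows that $G$ is local, and
(\ref{eq-G}) holds.
\end{proof}

In order to pass from $\cT$ to a subset, we need some arithmetic. Let
$N_\sigma=(\sigma\to\sigma)\to(\sigma\to\sigma)$, and let
$\num n=\lambda f.\lambda x.f^nx$ be the Church numeral of this type. Addition
and multiplication of numerals are defined by the terms
\[
x+y=\lambda f.\,(xf)\circ(yf),\qquad x\cdot y=x\circ y,
\]
so every polynomial with coefficients in $\N$ is defined by a closed term at
$N_\sigma$. For a type variable $B$, put $N=N_B$ and $N'=N_{N^3}$.

The two ingredients of the next lemma are known. Numerals of higher type are
used for iteration as in \cite{FLO}, and products that vanish on incorrect data
occur in the study of polynomial automata \cite{BDSW,BPS}.

\begin{lem}\label{lem-arith}
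Let $K\subseteq\N$ be recursively enumerable. There are $l\geq0$, functions
$u,v:\N\times\N^l\to\N$ and closed terms $\sU,\sV:N'\times(N')^l\to N$ with the
following properties.
\begin{itemize}
\item[(i)] For all $n\in\N$ and $y\in\N^l$, the terms $\sU(\num n,\num y)$ and
$\sV(\num n,\num y)$ convert to $\num{u(n,y)}$ and $\num{v(n,y)}$.
\item[(ii)] $u(n,y)\geq v(n,y)$ for all $n$ and $y$.
\item[(iii)] $n\in K$ iff $u(n,y)>v(n,y)$ for some $y$.
\end{itemize}
\end{lem}

\begin{proof}
Take $P$ from Theorem~\ref{thm-dprm} and write $P^2=P_1-P_2$, where $P_1$ and
$P_2$ have coefficients in $\N$. Given $(n,y)$, let $p=P_1(n,y)$ and
$q=P_2(n,y)$. Then $p\geq q$, with equality iff $P(n,y)=0$. Consider the map
\[
T_q(i,\alpha,\beta)=(i+1,\ \alpha q+\beta i,\ \beta q+\alpha i)
\]
on $\N^3$, and define $u,v$ by $T_q^p(0,1,0)=(p,u(n,y),v(n,y))$. An application
of $T_q$ multiplies $\alpha-\beta$ by $q-i$. Hence
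\[
u(n,y)-v(n,y)=\prod_{i=0}^{p-1}(q-i),
\]
which is $0$ when $p>q$ and $q!>0$ when $p=q$. This proves (ii) and (iii).

The components of $T_q$ are polynomials in $q,i,\alpha,\beta$, so
$q\mapsto T_q$ is defined by a closed term $\mathsf T:N\to(N^3\to N^3)$. Let
$\mathsf P_1,\mathsf P_2:N'\times(N')^l\to N'$ define $P_1,P_2$. The term
\[
\mathsf L=\lambda x.\,\pi_1\bigl(x\,(\mathsf T\,\num0)\,
\la\num0,\num0,\num0\ra\bigr):N'\to N
\]
takes each numeral of type $N'$ to the corresponding numeral of type $N$. So
(i) holds if we let $\sU z$ and $\sV z$ be the second and third components of
\[
(\mathsf P_1z)\,\bigl(\mathsf T(\mathsf L(\mathsf P_2z))\bigr)\,
\la\num0,\num1,\num0\ra . \qedhere
\]
\end{proof}

\begin{prop}\label{prop-re}
For every generating system and every recursively enumerable
$\cS\subseteq\cT$, the set $R(\cS)$ is presented by a single identity.
\end{prop}

\begin{proof}
We first describe the idea. Compare the list consisting of $u$ copies of $x$
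followed by $v$ copies of $x'$ with the list consisting of $v$ copies of $x$
followed by $u$ copies of $x'$. The lists have the same length, and they are
equal iff $u=v$ or $x=x'$. So one equation expresses the implication `if $u>v$
then $x=x'$', although no term ever tests whether $u>v$.

For the details, we number the trees. The polynomial $J(x,y)=(x+y)^2+x$ is
injective on $\N^2$, since $(x+y)^2\leq J(x,y)<(x+y+1)^2$. Put
\[
\#b_i(t_1,\ldots,t_{r_i})=J_i(\#t_1,\ldots,\#t_{r_i}),
\]
where
\[
J_i(n_1,\ldots,n_{r_i})=J(i,J(n_1,\ldots,J(n_{r_i},0)\ldots)).
\]
By induction on trees, $\#$ is injective. It is computable, so
$K=\{\#t:t\in\cS\}$ is recursively enumerable. Apply Lemma~\ref{lem-arith} to
$K$, with a new type variable $B$.

We define a second generating system on the type
$D'=D\times N'\times(N')^l$. For each $i\in[m]$, it has an operation of rank
$r=r_i$ which takes the triples $\la x_e,n_e,y_e\ra$, $e\in[r]$, to
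\[
\la b_i(x_1,\ldots,x_r),\ J_i(n_1,\ldots,n_r),\ \la\num0,\ldots,\num0\ra\ra .
\]
It also has $l$ unary operations, each of which adds $\num1$ to one coordinate
of the third component and changes nothing else. Let $\cT'$ be the resulting
set of trees. Up to conversion, its members are exactly the triples
$\la t,\num{\#t},\num y\ra$ with $t\in\cT$ and $y\in\N^l$.

Take variables $c:\tau\times B\to B$ and $z:B$, and write $c_s$ for
$\lambda w.c(s,w)$. Define $\ell',\rho':D'\to B$ by
\begin{align*}
\ell'&=\lambda\la x,n,y\ra.\ \sU(n,y)\,c_{\ell x}\,
        \bigl(\sV(n,y)\,c_{\rho x}\,z\bigr),\\
\rho'&=\lambda\la x,n,y\ra.\ \sV(n,y)\,c_{\ell x}\,
        \bigl(\sU(n,y)\,c_{\rho x}\,z\bigr).
\end{align*}
By Lemma~\ref{lem-arith}(i), the members of $R(\cT')$ are, up to conversion,
the identities
\begin{equation}\label{eq-guard}
c[\underbrace{\ell t,\ldots,\ell t}_{u},
  \underbrace{\rho t,\ldots,\rho t}_{v};z]
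=c[\underbrace{\ell t,\ldots,\ell t}_{v},
   \underbrace{\rho t,\ldots,\rho t}_{u};z],
\end{equation}
where $t\in\cT$, $y\in\N^l$, $u=u(\#t,y)$ and $v=v(\#t,y)$. We check that
$R(\cT')$ presents $R(\cS)$.

(a) If $t\in\cS$, choose $y$ with $u>v$. The entry at position $v+1$ is
$\ell t$ on the left-hand side of (\ref{eq-guard}) and $\rho t$ on the
right-hand side. So $\ell t=\rho t$ is derivable by Lemma~\ref{lem-shift}.

(b) If $u=v$, the two sides of (\ref{eq-guard}) coincide. Otherwise $u>v$, so
that $\#t\in K$ and $t\in\cS$. Then $\ell t=\rho t$ holds in every model of
$R(\cS)$. So does (\ref{eq-guard}), since both lists have $u+v$ entries.

By Lemma~\ref{lem-all}, a single identity presents $R(\cT')$. By transitivity,
it presents $R(\cS)$.
\end{proof}

It remains to bring a set of bounded width into the form $R(\cS)$. Products
are used once more, this time to store the free variables.

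\begin{lem}\label{lem-variables}
Every recursively enumerable set $R$ of bounded width is presented by a
recursively enumerable set of bounded width in which only finitely many
variables occur.
\end{lem}

\begin{proof}
Let $W$ and $V$ witness that $R$ has bounded width, where we may assume that
the types of the variables in $V$ are in $W$. For each $\sigma\in W$, list the
variables of type $\sigma$ outside $V$ as $x_{\sigma,0},x_{\sigma,1},\ldots$.
None of them is bound in $R$. Take a new type variable $X_\sigma$ and variables
\[
z_\sigma:X_\sigma,\qquad \psi_\sigma:X_\sigma\to X_\sigma,\qquad
\varphi_\sigma:X_\sigma\to\sigma .
\]
In each member of $R$, replace every $x_{\sigma,i}$ by
$\varphi_\sigma(\psi_\sigma(\cdots(\psi_\sigma z_\sigma)\cdots))$, with $i$
occurrences of $\psi_\sigma$. The resulting set is recursively enumerable, has
bounded width and contains finitely many variables.

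Each new identity is an instance of the old one, which gives (b). For (a),
choose $n\geq1$ greater than all indices $i$ occurring in the old identity, and
substitute
\begin{gather*}
X_\sigma=\sigma^n,\qquad z_\sigma=\la x_{\sigma,0},\ldots,x_{\sigma,n-1}\ra,\\
\psi_\sigma=\lambda y.\la\pi_2y,\ldots,\pi_ny,\pi_1y\ra,\qquad
\varphi_\sigma=\lambda y.\pi_1y .
\end{gather*}
This instance of the new identity converts to the old one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
Let $R$ be recursively enumerable and of bounded width. By
Lemma~\ref{lem-variables}, we may assume that all its variables, free or bound,
are among $v_1,\ldots,v_k$. Finitely many identities are interderivable with
the one obtained by tupling their sides. So we may treat the identities of each
type separately, and assume that all members of $R$ have the same type $\tau$.

Let $W$ be a finite set containing $\tau\times\tau$ and the types of all
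subterms in $R$. Write $\vec v=\la v_1,\ldots,v_k\ra$, let $\gamma$ be the type
of $\vec v$, and put
\[
D=\gamma\to\prod_{\sigma\in W}\sigma .
\]
For terms $s:\sigma$ with $\sigma\in W$, and $x:D$, define
\[
\code s=\lambda\vec v.\la\Omega,\ldots,\Omega,s,\Omega,\ldots,\Omega\ra,
\qquad x^\sigma=\pi_\sigma(x\vec v),
\]
where $s$ stands in the component indexed by $\sigma$. No $v_i$ is free in
$\code s$, and $\code s^\sigma$ converts to $s$.

There are only finitely many term constructors $\kappa$ whose argument types
$\sigma_1,\ldots,\sigma_r$ and result type lie in $W$ and which involve no
variable other than the $v_i$. They are variables and constants (for which
$r=0$), applications, tuplings, projections, and the abstractions
$\lambda v_i$. For each of them put
\[
b_\kappa=\lambda\la x_1,\ldots,x_r\ra.\,
\code{\kappa(x_1^{\sigma_1},\ldots,x_r^{\sigma_r})}:D^r\to D,
\]
where the $x_e$ are new variables. When $\kappa$ is $\lambda v_i$, it is meant
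to capture the occurrence of $v_i$ in $x_1^{\sigma_1}$. In all cases,
$b_\kappa(\code{s_1},\ldots,\code{s_r})$ converts to
$\code{\kappa(s_1,\ldots,s_r)}$.

Consider the generating system formed by the $b_\kappa$ and the terms
\[
\ell=\lambda x.\pi_1(x^{\tau\times\tau}),\qquad
\rho=\lambda x.\pi_2(x^{\tau\times\tau}).
\]
For an identity $s=s'$ in $R$, let $t\in\cT$ be the syntax tree of
$\la s,s'\ra$ with each $\kappa$ replaced by $b_\kappa$. By induction, $t$
converts to $\code{\la s,s'\ra}$. Hence $\ell t$ converts to $s$, and $\rho t$
to $s'$. These trees $t$ form a recursively enumerable set $\cS$, and $R(\cS)$
coincides with $R$ up to conversion. Proposition~\ref{prop-re} completes the
proof.
\end{proof}

\section{Some corollaries and open problems}

For sets of bounded width, computability is the only obstacle to a finite
system of axioms.

\begin{cor}\label{cor-criterion}
The following are equivalent for a set $R$ of valid identities of bounded
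width.
\begin{itemize}
\item[(i)] $R$ is derivable from one valid identity.
\item[(ii)] $R$ is derivable from finitely many valid identities.
\item[(iii)] $R$ is contained in a recursively enumerable set of valid
identities.
\end{itemize}
\end{cor}

\begin{proof}
Clearly (i) implies (ii). The identities derivable from finitely many valid
ones are valid and can be enumerated, so (ii) implies (iii). Assume (iii), and
let $W,V$ witness that $R$ has bounded width. Keep only those members of the
enumerable set which satisfy the restrictions given by $W$ and $V$. What
remains is recursively enumerable and contains $R$. By Theorem~\ref{thm-one},
it is presented by a single identity, which is valid by condition (b). Tupling
this identity with (\ref{eq-fix}) gives (i).
\end{proof}

\begin{remark}
Condition (iii) can fail. Apply Lemma~\ref{lem-arith} to a set $K$ that is
recursively enumerable but not recursive. Generate the tuples of numerals of
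type $(N')^l$ from the zero tuple by increments, and let
$\ell=\lambda y.\sU(\num n,y)$ and $\rho=\lambda y.\sV(\num n,y)$. The
corresponding identity (\ref{eq-G}) is valid iff $n\notin K$. These identities
differ only in the numeral $\num n$, so the valid ones form a set of bounded
width. If it satisfied (iii), the complement of $K$ would be recursively
enumerable. This is a variant of the undecidability theorem of Xiao and Sun
\cite{XS}.
\end{remark}

Next we consider regular expressions. Take a basic type $o$ with constants for
$0,1,+,\cdot$ and $^*$. Let $E_{\rm reg}$ consist of (\ref{eq-comp}),
(\ref{eq-dd}), (\ref{eq-new}), the semiring axioms, and
\[
(a+b)^*=a^*(ba^*)^*,\quad (ab)^*=1+a(ba)^*b,\quad 1^*=1,\quad
\mu x.(ax+b)=a^*b .
\]

\begin{cor}
Two regular expressions denote the same language iff their equality, with the
letters read as variables of type $o$, is derivable from the finite set
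$E_{\rm reg}$.
\end{cor}

\begin{proof}
The languages over any alphabet, ordered by inclusion, form a continuous model
of $E_{\rm reg}$. This gives soundness.

Krob \cite{Krob} proved that the semiring axioms, the first three displayed
identities and the group identities are complete; see also \cite{BErat}. For a
finite group on $[n]$ with unit $1$, the group identity says that the first row
of $M^*$ has sum $(a_1+\cdots+a_n)^*$, where $M_{ij}=a_{i^{-1}j}$. The star of
a matrix is defined by induction on its size. If
$M=\left(\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right)$ with
$M_4$ of size $1\times1$, then the upper blocks of $M^*$ are
$L=(M_1+M_2M_4^*M_3)^*$ and $LM_2M_4^*$.

For any $M$, eliminating the last variable from the system $x=Mx+b$ leaves
\[
x'=(M_1+M_2M_4^*M_3)x'+(b'+M_2M_4^*b_n),
\]
where a prime indicates that the last entry is omitted. By induction, the first
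component of the solution is provably equal to the first entry of $M^*b$.

Now let $\bQ$ be the automaton in which the group acts on itself by right
multiplication, and let $f(y_1,\ldots,y_n)=a_1y_1+\cdots+a_ny_n+1$. The system
of $\bQ$ is $x=Mx+b$, with $M_{ij}=a_{i^{-1}j}$ and all entries of $b$ equal to
$1$. Thus this instance of $\Gamma(\bQ,1)$ yields the group identity, and
$\Gamma(\bQ,1)$ is derivable by Theorem~\ref{thm-three}.
\end{proof}

Theorem~\ref{thm-one} also reaches beyond finite automata. A \emph{recursive
program scheme} $\cP$ over a type $o$ is a system
\[
F_i(x_1,\ldots,x_{m_i})=t_i,\qquad i\in[n],
\]
where $t_i$ is built from $x_1,\ldots,x_{m_i}:o$ by applying $F_1,\ldots,F_n$
and further variables $f:o^m\to o$, $m\geq0$, the \emph{operation symbols}. The
right-hand sides define a term $\Phi:\theta\to\theta$, where
$\theta=\prod_i(o^{m_i}\to o)$, and we put $|\cP|=\pi_1(Y\Phi)$. Two schemes
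with the same $m_1$ are \emph{equivalent} if $|\cP|=|\cP'|$ holds whenever $o$
is interpreted as a complete partial order. Equivalence reduces to the
equivalence of deterministic pushdown automata \cite{Courcelle}, and is
therefore decidable by S\'enizergues' theorem \cite{Sen}.

\begin{cor}\label{cor-bounded}
For each $k$ there is one valid identity from which $|\cP|=|\cP'|$ is derivable
for all equivalent schemes $\cP,\cP'$ over a type variable $A$ that have at
most $k$ equations and only symbols of arity at most $k$.
\end{cor}

\begin{proof}
After a renaming of bound variables, these identities form a recursively
enumerable set of valid identities of bounded width. Apply
Corollary~\ref{cor-criterion}.
\end{proof}

One auxiliary type removes the bound $k$. Consider the signature with basic
types $o$ and $\Str$ and constants
\[
\mathsf{cons}:o\times\Str\to\Str,\qquad \mathsf{hd}:\Str\to o,\qquad
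\mathsf{tl}:\Str\to\Str .
\]
A \emph{stream model} interprets $o$ as an arbitrary complete partial order
$X$, the type $\Str$ as the countable power $X^\omega$, and the constants as
the usual operations on sequences.

\begin{cor}\label{cor-schemes}
There is a finite set $E$ of identities, holding in all stream models, such
that any two recursive program schemes $\cP,\cP'$ over $o$ are equivalent iff
$|\cP|=|\cP'|$ is derivable from $E$.
\end{cor}

\begin{proof}
Let $E_0$ consist of (\ref{eq-comp}) and the identities
$\mathsf{hd}(\mathsf{cons}(x,w))=x$ and $\mathsf{tl}(\mathsf{cons}(x,w))=w$.
Write $[s_1,\ldots,s_m]$ for $\mathsf{cons}[s_1,\ldots,s_m;\Omega]$, and
$w_{(j)}$ for the result of applying $\mathsf{tl}$ to $w$ a total of $j-1$
times and then $\mathsf{hd}$. From $E_0$ we derive
$[s_1,\ldots,s_m]_{(j)}=s_j$ for $j\in[m]$.

Assign to each operation symbol $f:o^m\to o$ its own variable
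$\hat f:\Str\to o$. For a scheme $\cP$, let $\hat\Phi$ result from $\Phi$ by
the substitution
\begin{equation}\label{eq-sub1}
f:=\lambda\la x_1,\ldots,x_m\ra.\hat f[x_1,\ldots,x_m].
\end{equation}
Modulo $E_0$, it is undone by the substitution
\begin{equation}\label{eq-sub2}
\hat f:=\lambda w.f(w_{(1)},\ldots,w_{(m)}).
\end{equation}
Define $\iota:\theta\to(\Str\to\Str)$ and $\delta:(\Str\to\Str)\to\theta$ by
\begin{align*}
\iota(F_1,\ldots,F_n)&=\lambda w.\,[F_1(w_{(1)},\ldots,w_{(m_1)}),\ldots,
F_n(w_{(1)},\ldots,w_{(m_n)})],\\
\pi_i(\delta H)&=\lambda\la x_1,\ldots,x_{m_i}\ra.\,
(H[x_1,\ldots,x_{m_i}])_{(i)} .
\end{align*}
Then $\delta\circ\iota$ is the identity function modulo $E_0$, so that
(\ref{eq-comp}) gives
\[
Y\hat\Phi=Y(\delta\circ\iota\circ\hat\Phi)
=\delta(Y(\iota\circ\hat\Phi\circ\delta)).
\]
The term $\iota\circ\hat\Phi\circ\delta$ converts to
$\lambda H.\lambda w.[\bar t_1,\ldots,\bar t_n]$, where the translation
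$t\mapsto\bar t$ takes $x_j$ to $w_{(j)}$, takes $f(s_1,\ldots,s_m)$ to
$\hat f[\bar s_1,\ldots,\bar s_m]$, and takes $F_i(s_1,\ldots,s_{m_i})$ to
$(H[\bar s_1,\ldots,\bar s_{m_i}])_{(i)}$. Hence, for variables
$y_1,\ldots,y_{m_1}$, the term $\pi_1(Y\hat\Phi)(y_1,\ldots,y_{m_1})$ is equal
modulo $E_0$ to
\[
t_{\cP}=\bigl(Y(\lambda H.\lambda w.[\bar t_1,\ldots,\bar t_n])\,
[y_1,\ldots,y_{m_1}]\bigr)_{(1)} .
\]
Using (\ref{eq-sub1}) and (\ref{eq-sub2}), we see that $|\cP|=|\cP'|$ and
$t_{\cP}=t_{\cP'}$ are interderivable over $E_0$.

Let $R$ be the set of identities $t_{\cP}=t_{\cP'}$ for equivalent $\cP$ and
$\cP'$. These hold in all stream models, and $R$ is recursively enumerable
since equivalence is decidable. The only bound variables in $R$ are $H$, $w$
and the variable in $\Omega$, and the types of the subterms come from a fixed
finite set. So $R$ has bounded width. Let $E$ consist of $E_0$ and an identity
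presenting $R$, given by Theorem~\ref{thm-one}. Then $E$ holds in all stream
models and derives all equivalences. Conversely, if $|\cP|=|\cP'|$ is derivable
from $E$, then it holds in all stream models, and so for every interpretation
of $o$.
\end{proof}

We do not know whether the streams in Corollary~\ref{cor-schemes} are needed.

\medskip\noindent{\bf Open problem.} Can the identity in
Corollary~\ref{cor-bounded} be chosen independently of $k$?

\medskip
Our derivations substitute arbitrarily long products for type variables. They
therefore say nothing about axioms that are available at fixed types only, as
are those considered in \cite{Sewell}.

\medskip\noindent{\bf Open problem.} Is there a finite set of valid identities
from which all power identities can be derived without substituting types for
type variables?

\medskip
The identity (\ref{eq-new}) uses recursion at the type $(A\to A)\to B$.

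\medskip\noindent{\bf Open problem.} Does Theorem~\ref{thm-three} remain true
with (\ref{eq-new}) replaced by finitely many equivalences between recursive
program schemes?

\section{Conclusion}

In cartesian categories, a complete set of fixed point axioms has to account
for every finite simple group, and no finite set can do so. We have shown that
in cartesian closed categories a single identity accounts for all of them.
Higher-order recursion lists infinitely many equations, and instantiation at
product objects recovers each one. Combined with Diophantine representations,
the same two devices replace any recursively enumerable set of identities of
bounded width by one identity with the same continuous models. For such sets,
finite equational axiomatizability in the higher-order language is thus a
question of computability alone.

\end{document}
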